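# Loss-free ferromagnetism for any number of fermions in a one-dimensional box

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ spin-1/2 fermions with contact interactions between hard walls. For every $N$, we prove that each fermionized state continues from the confinement induced resonance through the whole super-Tonks regime with real, well separated rapidities. These states cross all molecular levels exactly, so a slow ramp forms no molecules. The polarized Fermi sea is the lowest of them, and we bound from below the energy cost of reducing the spin at every coupling. Energy-resolved ejection of one atom from a polaron state prepares the ferromagnet, with a weight that we find in closed form.

---

Few-fermion traps allow the atom number to be fixed, the interaction to be tuned through a resonance, and single ejected atoms to be detected [1,2]. They offer a way around the molecule formation that obstructs Stoner ferromagnetism in large clouds [3]. Bugnion and Conduit [4] proposed taking a harmonically trapped gas past the resonance into the super-Tonks regime, where polarization is favored, and detecting this by ejection. Their numerical spectra show molecular levels crossing the gas level. To avoid the crossings they excluded a window of couplings next to the resonance and limited the system to six atoms.

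Cui and Ho [5] showed that the polarized state is the lowest member of the super-Tonks family, taking the existence of that family as given. To first order in the inverse coupling the family is a Heisenberg chain [6], which has been observed for up to four atoms [2]. On a ring, Guan and Chen [7] found real solutions of the attractive Bethe equations, numerically and at strong coupling. Two recent papers follow the ground state through complete interaction cycles [8], with the reality of the roots assumed or checked numerically. To our knowledge, it has not been proved that the family survives at all couplings and atom numbers, and its spin gap has not been bounded beyond perturbation theory.

Here we prove both statements for a gas between hard walls. In this geometry neither restriction of Ref. [4] is needed. We first set out the model, then construct the gas states and bound their energies (Theorems 1 and 2). We next calculate the ejection weight (Theorem 3), and finally show that slow ramps produce no molecules (Theorem 4).

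## Experimental setup

We consider $N\ge2$ atoms in two hyperfine states, held in the lowest transverse mode of a waveguide with hard walls at $x=0$ and $x=L$. Setting $\hbar$ and twice the atomic mass to one,

$$H=-\sum_j\partial_j^2+g\sum_{j<l}\delta(x_j-x_l).$$

We use the length $a=-2/g$. It is negative for repulsion, zero at the resonance, and positive in the super-Tonks regime. The experiment starts from the non-interacting ground state, raises the repulsion, jumps across the resonance, and ramps to a chosen $a>0$. One atom is then let out through the right wall.

A fermionic state is fixed by its values on $D=\{0<x_1<\dots<x_N<L\}$. There it is a function $\psi$ with values in $(\mathbb C^2)^{\otimes N}$, whose $r$th factor is the spin of the $r$th atom from the left. Let $P_{jl}$ exchange two spins and let $\Pi_{jl}=(1-P_{jl})/2$ project on their singlet. We write $P_r$ and $\Pi_r$ for the pair $r,r+1$. An eigenstate solves $-\nabla^2\psi=E\psi$, vanishes at $x_1=0$ and $x_N=L$, and obeys

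$$\psi=a\,\Pi_r(\partial_r-\partial_{r+1})\psi\qquad\text{at }x_r=x_{r+1}.\tag{1}$$

We write the total spin as $S=N/2-M$. It suffices to work in the space $V_S$ of spin vectors with total spin $S$ and $S_z=S$, since rotations give the rest. At resonance the eigenstates are

$$\xi\,\det[\sin\kappa_jx_l],\qquad \kappa=\pi n/L,\qquad E_n=|\kappa|^2,\tag{2}$$

with integers $0<n_1<\dots<n_N$ and any $\xi\in V_S$. The lowest energy, $E_F$, has $n=(1,\dots,N)$. It is also the energy of the polarized Fermi sea at every coupling.

## Energy of states

**Theorem 1.** *For each $n$ and $S$, a basis of the states (2) continues analytically to eigenstates of $H$ for all real $a$. At each $a$, all these states are linearly independent. Each is a finite sum of plane waves with real rapidities $0<k_1<\dots<k_N$ and energy $E=|k|^2$. For $a\ge0$,*

$$k_1\ge\pi/L,\qquad k_{j+1}-k_j\ge\pi/L.\tag{3}$$

For $a>0$ we call these states the *upper branch*. Their rapidities never meet, so they never turn into the complex pairs that describe molecules.

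**Theorem 2.** *For every $N$ and $a>0$, each upper-branch state of spin $S$ satisfies*

$$E-E_F\ \ge\ \frac{\pi^2}{3L^2}\,N\Big(\frac N2-S\Big)\min\Big\{\frac aL,\frac1{20}\Big\}.\tag{4}$$

*The polarized Fermi sea is the unique lowest multiplet of the upper branch.*

The proofs work with the scattering operators and never solve for the spin rapidities, so they treat all spin states together.

### Bethe states

We use the Bethe ansatz of Yang and Gaudin with reflecting walls [9]. Define the unitary operators

$$Y_r(d)=\frac{1+idP_r}{1+id}=e^{-2i\arctan(d)\,\Pi_r}.$$

Let $\sigma_r$ exchange $x_r$ and $x_{r+1}$, and let $\sigma_0$ and $\sigma_N$ be the reflections $x_1\to-x_1$ and $x_N\to2L-x_N$. These generate an affine reflection group [10], which acts on a vector $u\in\mathbb R^N$ through its linear part. Set

$$Y_{\sigma_r}(u)=Y_r(u_r-u_{r+1}),\qquad Y_{\sigma_0}=Y_{\sigma_N}=1,\qquad Y_{ww'}(u)=Y_w(w'u)\,Y_{w'}(u).$$

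This is consistent because of the Yang–Baxter equation, $Y_r(d)Y_r(-d)=1$, and $[Y_r(d),Y_r(d')]=0$. If $w$ belongs to the group $W$ of signed permutations and $wu=u$, then $Y_w(u)=1$. Indeed, such a $w$ is a product of reflections fixing $u$, and $Y_r(0)=1$.

The function

$$\psi(x)=\sum_{w\in W}\det(w)\,Y_w(ak)\,\xi\;e^{i(wk)\cdot x}\tag{5}$$

satisfies (1) and vanishes at the left wall.

Translations by $2Lm$, with $m\in\mathbb Z^N$, fix $u$. Their operators $Z^m(u)=\prod_jZ_j(u)^{m_j}$ therefore commute, and

$$Z^{wm}(wu)=Y_w(u)Z^m(u)Y_w(u)^{-1}.$$

Explicitly,

$$Z_N=Y_{N-1}(-u_N-u_{N-1})\cdots Y_1(-u_N-u_1)\;Y_1(u_1-u_N)\cdots Y_{N-1}(u_{N-1}-u_N).\tag{6}$$

The function (5) vanishes at the right wall if

$$Z_j(ak)\,\xi=e^{2ik_jL}\,\xi\qquad\text{for all }j.\tag{7}$$

The mirror images of $D$ tile space, and a word for $w$ is a path from $D$ to $w^{-1}D$. Let $\alpha$ run over the vectors $e_l\pm e_j$ with $j<l$. Crossing a mirror $\alpha\cdot x\in2L\mathbb Z$ contributes a factor

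$$\exp[\pm2i\arctan(\alpha\cdot u)\,\Pi_r]\tag{8}$$

for some $r$, with the upper sign when $\alpha\cdot x$ decreases. The other mirrors contribute the identity.

### Phase shifts

To take the logarithm of (7), we must be able to follow the eigenphases for all $u$.

**Lemma.** *The space $V_S$ splits into orthogonal lines that depend analytically on $u\in\mathbb R^N$. On each line $Z_j=e^{i\varphi_j(u)}$, where $\varphi$ is real analytic, $\varphi(0)=0$, and $\varphi(wu)=w\varphi(u)$ for $w\in W$.*

*Proof.* Add an auxiliary spin $0$ and put $R_j(v)=v+iP_{0j}$. Sklyanin's transfer matrix [11] is

$$t(v;u)=\operatorname{tr}_0\,R_N(v+u_N)\cdots R_1(v+u_1)\,R_1(v-u_1)\cdots R_N(v-u_N).$$

The Yang–Baxter equation gives $t(v;wu)=Y_w(u)\,t(v;u)\,Y_w(u)^{-1}$. Using $R_N(0)=iP_{0N}$ gives

$$t(u_N;u)=2i(u_N+i)\prod_{l<N}\big[(u_N+i)^2-u_l^2\big]\,Z_N(u).$$

Hence $t(\pm u_j;u)$ is a multiple of $Z_j^{\pm1}$. Since $t=2v^{2N}+\dots$, interpolation at generic $u$ expresses $t$ as a combination of $1$ and the $Z_j^{\pm1}$. By continuity, at every real $u$ the coefficients of $t$ form a commuting normal family that commutes with the $Z_j$.

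We show that this family has a cyclic vector, by deforming from the Gaudin model as Mukhin, Tarasov and Varchenko did for periodic chains [12]. Let $\mathcal F_0$ be the space of $V_S$-valued polynomials in $z_j=u_j^2$ that are invariant under simultaneous permutations of variables and spins. Their theorem [13] states that $\mathcal F_0$ is the regular representation of the Gaudin Bethe algebra. For spin 1/2 this algebra is generated by the symmetric polynomials in $z$ and the coefficients of

$$G(y)=\sum_{j<l}P_{jl}\prod_{r\ne j,l}(y-z_r).$$

In particular, one homogeneous element $f_0$ generates $\mathcal F_0$ under these operators.

Let $\mathcal F$ be the space of $V_S$-valued polynomials with $f(wu)=Y_w(u)f(u)$ for all $w\in W$. For any $V_S$-valued polynomial $h$, set

$$\hat h(u)=\sum_{w\in W}Y_{w^{-1}}(wu)\,h(wu)\prod_\alpha\frac{\alpha\cdot wu+i}{\alpha\cdot wu}.$$

This has the required covariance, and we claim that it is a polynomial. Applying (8) to a shortest word shows that the numerators cancel the denominators of $Y_{w^{-1}}(wu)$. So $\hat h\prod_\alpha\alpha\cdot u$ is a polynomial. It vanishes on each mirror $\alpha\cdot u=0$, since the product is odd under that reflection while $Y=1$ there. Thus $\hat h\in\mathcal F$.

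Two facts follow.

1. The values of $\mathcal F$ at any real point $u$ fill $V_S$. To see this, take $h=h_0\prod_\alpha\alpha\cdot u$, where $h_0$ has a prescribed value at that point and vanishes on the rest of its orbit.
2. The top-degree parts of elements of $\mathcal F$ are exactly the homogeneous elements of $\mathcal F_0$. This holds because $Y_r\to P_r$ at large argument, so a homogeneous $h\in\mathcal F_0$ is the top-degree part of $\hat h/|W|$.

The coefficients of $t$ and the symmetric polynomials in $z$ act on $\mathcal F$. Expanding $t$ to second order in the exchange operators gives

$$t=(\text{scalar, symmetric in }z)-4v^2G(v^2)+(\text{total degree}\le2N-3\text{ in }v,u).$$

Every generator of the Gaudin algebra is therefore the top-degree part of one of these operators, after subtracting a scalar. Induction on degree, with fact 2, shows that $\hat f_0$ generates $\mathcal F$. By fact 1, $\hat f_0(u)$ is a cyclic vector for the coefficients of $t$ at every real $u$.

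A commuting normal family with a cyclic vector has one-dimensional joint eigenspaces. They are analytic in $u$ and can be labeled globally, because $\mathbb R^N$ is simply connected. The phases then lift to analytic functions, which we fix by $Z_j(0)=1$. Finally, $Y_w(u)$ maps the lines at $u$ to those at $wu$. It preserves their labels at $u=0$, and hence everywhere. This gives $\varphi(wu)=w\varphi(u)$. ∎

Fix one line and let $J=\partial\varphi/\partial u$. A straight path from $D$ to $D-2Lm$ crosses $|\alpha\cdot m|$ mirrors of family $\alpha$. We differentiate the eigenphase $m\cdot\varphi$ of the resulting product of factors (8). Each factor contributes the derivative of its angle times the singlet probability of the vector on which it acts. Therefore

$$m\cdot Jy=\sum_\alpha\omega_\alpha\,\frac{2(\alpha\cdot m)(\alpha\cdot y)}{1+(\alpha\cdot u)^2},\qquad0\le\omega_\alpha\le1,\tag{9}$$

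where $\omega_\alpha$ depends on $m$ and $u$. Taking $y=m$, and extending to real $y$ by scaling and continuity,

$$0\le y\cdot Jy\le\sum_\alpha\frac{2(\alpha\cdot y)^2}{1+(\alpha\cdot u)^2}.\tag{10}$$

By symmetry, $\varphi_j=0$ at $u_j=0$, and $\varphi_j=\varphi_{j+1}$ at $u_j=u_{j+1}$. Integrating (10) away from these planes gives

$$0\le\varphi_1\le\dots\le\varphi_N\le2\pi(N-1)\qquad\text{if }0\le u_1\le\dots\le u_N.\tag{11}$$

The last bound comes from integrating (9), with $m=e_N$, along the ray from $0$ to $u$.

### Proof of Theorem 1

On each line, (7) is solved by

$$k=\kappa+\varphi(ak)/2L.\tag{12}$$

For $a\le0$, (10) makes $k\mapsto2Lk-\varphi(ak)$ strongly monotone, and so an analytic diffeomorphism of $\mathbb R^N$. It commutes with $W$, so the unique solution is positive and strictly ordered. This is the operator form of the convexity argument of Yang and Yang [14].

For $a>0$ the interaction term has the opposite sign, and a further estimate is needed. Consider the compact convex set

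$$\Omega=\{\kappa+b:\ 0\le b_1\le\dots\le b_N\le\pi(N-1)/L\},$$

on which (3) holds. By (11), the right side of (12) maps $\Omega$ into itself, so Brouwer's theorem gives a solution. We claim that

$$a\,y\cdot J(ak)\,y\le2L\tanh(L/2a)\,|y|^2\qquad\text{for }k\in\Omega.\tag{13}$$

Define

$$K(q)=\frac{2a}{1+a^2q^2}=\int e^{-|x|/a}e^{iqx}dx.$$

Extend the indices to $\pm1,\dots,\pm N$ by $k_{-j}=-k_j$ and $y_{-j}=-y_j$, and put $K_{jl}=K(k_j-k_l)$. By (10), twice the left side of (13) is at most

$$\tfrac12\sum_{j,l}K_{jl}(y_j-y_l)^2=\sum_jy_j^2\sum_lK_{jl}-\sum_{j,l}K_{jl}y_jy_l.\tag{14}$$

The $2N$ points $k_j$ are at least $\pi/L$ apart. Hence

$$\sum_lK_{jl}\le\sum_{p\in\mathbb Z}K(\pi p/L)=2L\coth(L/a).$$

For the second term we use the minorant of Graham and Vaaler [15]. For each $\nu>0$ there is a real integrable function below $e^{-\nu|x|}$, with integral $\operatorname{csch}(\nu/2)$, whose Fourier transform vanishes for $|q|\ge2\pi$. Rescaling gives $\ell(x)\le e^{-|x|/a}$, with integral $2L\operatorname{csch}(L/a)$ and transform vanishing for $|q|\ge\pi/L$. Thus

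$$\sum_{j,l}K_{jl}y_jy_l\ge\int\ell(x)\Big|\sum_jy_je^{ik_jx}\Big|^2dx=2L\operatorname{csch}(L/a)\sum_jy_j^2.$$

Now $\coth x-\operatorname{csch}x=\tanh(x/2)$, and the extended sum $\sum_jy_j^2$ equals $2|y|^2$. This proves (13).

Because $\tanh<1$, the map $2Lk-\varphi(ak)$ is strongly monotone on $\Omega$. The solution in $\Omega$ is unique and its Jacobian is invertible. The implicit function theorem continues it locally in $a$, and for $a\ge0$ the continuation stays in $\Omega$ by (11) and (12). So $k(a)$ is analytic on the whole real line.

Each pair of $n$ and a line gives a state (5), which reduces to (2) at $a=0$. States with different $k$ contain different plane waves. States with the same $k$ have orthogonal vectors $\xi$. Hence they are linearly independent. ∎

### Proof of Theorem 2

Let $U=\max_j|u_j|$. The product (6) consists of two sweeps, in each of which one spin travels past all the others. We have

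$$Y_r(d)=P_r\Big[1-\frac{2\Pi_r}{1+id}\Big],$$

and we absorb the exchanges by letting the labels follow the spins. Call the traveling spin $0$ and number the others in the order it meets them. A sweep then reads

$$\xi_l=\xi_{l-1}-\frac{2}{1+id_l}\,\Pi_{0l}\,\xi_{l-1},\qquad l=1,\dots,N-1,$$

where $|d_l|\le2U$ and $\xi_0$ is a unit vector of spin $S$. Put $\delta_l=\|\Pi_{0l}\xi_{l-1}\|/\sqrt{1+d_l^2}$. The sweep contributes $2|\delta|^2$ to $\partial\varphi_N/\partial u_N$.

Since $\|\Pi_{0l}\Pi_{0r}\|=1/2$ for $r\ne l$,

$$\|\Pi_{0l}\xi_0\|\le(1+2U)\,\delta_l+\sum_{r<l}\delta_r.$$

The other spins have total spin $S\pm1/2$, so addition of angular momenta gives $\sum_l\Pi_{0l}\ge M/2$ on $V_S$. The partial-sum matrix has Frobenius norm $\sqrt{(N-1)(N-2)/2}\le N/\sqrt2-1$. Therefore

$$\sqrt{M/2}\le(N/\sqrt2+2U)\,|\delta|.$$

Adding the two sweeps and using the symmetry under $W$,

$$\frac{\partial\varphi_j}{\partial u_j}\ge\frac{4M}{(N+2\sqrt2\,U)^2}\qquad\text{for every }j.$$

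Integrate this from $u_j=0$ and insert the result in (12):

$$E-E_n\ge\frac{\kappa\cdot\varphi}{L}\ge\frac{4MaE_n}{L\,(N+2\sqrt2\,ak_N)^2}.\tag{15}$$

Suppose first that $n_N\le1.1N$. Then $k_N\le2.1\pi N/L$, so for $a\le L/20$ the bracket in (15) is at most $2N$. Since $E_n\ge E_F\ge\pi^2N^3/3L^2$, we obtain (4). Larger $a$ follows because $dE/dg\ge0$ by the Hellmann–Feynman theorem.

If instead $n_N>1.1N$, then $E-E_F\ge E_n-E_F>0.2\pi^2N^2/L^2$, which exceeds the right side of (4). Finally, for $M=0$ we have $E=E_n$, so the excited polarized states lie at least $(2N+1)\pi^2/L^2$ above $E_F$. ∎

As a check, expanding (6) at small $a$ gives $E=E_n(1+4a\lambda/L)+O(a^2)$, where $\lambda$ is an eigenvalue of the Heisenberg chain $\sum_r\Pi_r$ [6]. The lowest magnon has $\lambda=1-\cos(\pi/N)$. Its first-order energy exceeds the bound (4) by a factor that tends to $2\pi^2$ at large $N$, so the bound has the correct dependence on $N$ and $a$ there.

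## Tunneling statistics

Following Ref. [4], we take a single down spin ($M=1$), the polaron of McGuire [16]. To lowest order in the transparency of the right wall, the ejection amplitude is the overlap of the final state with $\partial_N\psi$ at $x_N=L$, times a function of the escape energy [17]. Let $\Phi$ be the component of this derivative in which the down spin is at the wall. Write $s_j=\sin k_jL$, $c_j=\cos k_jL$, and $q_r=\pi r/L$ for $r=1,\dots,N-1$.

**Theorem 3.** *For every upper-branch state with $M=1$ and $a>0$, $\Phi$ is nonzero. The fraction of $\|\Phi\|^2$ that lies in the polarized Fermi sea of $N-1$ atoms is*

$$\eta=\frac{\prod_r(2q_r^2/L)}{\sum_j\prod_{l\ne j}B_l}\left[\frac{\prod_{j<l}(k_l^2-k_j^2)\prod_{r<r'}(q_{r'}^2-q_r^2)}{\prod_{j,r}(k_j^2-q_r^2)}\right]^2>0,\tag{16}$$

*where $B_j=L/(2s_j^2)-c_j/(2k_js_j)-a$.*

*Proof.* For $p=wk$, let $A_r(p)$ be the component of $Y_w(ak)\xi$ with the down spin at position $r$. The generators $\sigma_0,\dots,\sigma_{N-2}$ leave $A_N$ unchanged, so $A_N(p)=h(p_N)$. The exchange relation gives

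$$A_r(p)=A_{r+1}(\sigma_rp)+\frac{A_{r+1}(\sigma_rp)-A_{r+1}(p)}{ia(p_r-p_{r+1})}.$$

A constant $h$ would make all the $A_r$ equal, which is impossible for $M=1$.

The right wall requires $e^{ip_NL}A_r(p)$ to be even in $p_N$. For $r=N$ this says $h(\pm k_j)=\gamma_je^{\mp ik_jL}$. For $r=N-1$, taking $p_{N-1}=\pm k_j$ and $p_N=k_l$, it gives

$$\gamma_jk_js_l=\gamma_lk_ls_j,\qquad\gamma_j\big[k_lc_l+a(k_l^2-k_j^2)s_l\big]=\gamma_lk_lc_j.$$

If some $s_l$ vanished, the second relation would give $\gamma_jc_l=\gamma_lc_j$, so $\gamma_l\ne0$. The first would then make every $s_j$ vanish, and $h$ would be constant. Hence all $s_j\ne0$, $\gamma_j\propto s_j/k_j$, and

$$k_j\cot k_jL+ak_j^2\quad\text{is independent of }j.\tag{17}$$

Summing (5), we find that $\Phi$ is a nonzero multiple of

$$\det[\sin k_jx_1,\dots,\sin k_jx_{N-1},\,s_j].$$

Since

$$\int_0^L\sin k_jx\,\sin q_rx\,dx=\frac{(-1)^rq_rs_j}{k_j^2-q_r^2},$$

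the overlap of this function with the normalized Fermi sea is a Cauchy determinant bordered by a row of ones. Its square is $\prod_js_j^2$ times the numerator and squared bracket of (16).

By (17), the Gram matrix of the functions $\sin k_jx$ is $\Gamma_{jl}=s_j^2B_j\delta_{jl}+as_js_l$. The squared norm is therefore

$$s^{\mathsf T}\operatorname{adj}(\Gamma)\,s=\prod_js_j^2\,\sum_j\prod_{l\ne j}B_l.$$

Dividing gives (16). It is positive because the $k_j$ are distinct and none equals a $q_r$. ∎

Suppose the outlet transmits only a narrow band around the energy $E-E_F^{(N-1)}$. By Theorem 2, all other upper-branch final states are detuned by an explicit gap. By Theorem 4 below, molecular final states are resonant only at isolated couplings. At any other coupling the only open channel leaves the ferromagnet behind, and (16) shows that its rate is nonzero. Such a filter is needed because a plain barrier also transmits the fast atoms that leave a molecule behind.

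In this channel, spins $(N-1)/2$ and $1/2$ couple to total spin $N/2-1$. The Clebsch–Gordan coefficient gives probability $(N-1)/N$ that the ejected atom is the minority one. This is the limiting value of Murmann *et al.* [2], which replaces the value $1/2$ of Ref. [4].

## Loss mechanism

The contact term is a form perturbation of relative bound zero, and $H$ has compact resolvent. There is therefore a complete orthonormal set of eigenvectors that is analytic in real $g$ [18]. Their levels $\mathcal E(g)$ obey $\mathcal E'=\langle C\rangle\ge0$, where $C=\sum_{j<l}\delta(x_j-x_l)$. We call a level *molecular* if it tends to $-\infty$ as $g\to-\infty$.

**Theorem 4.** *For every $N$:*

1. *The non-molecular levels are exactly those of the upper branch, with multiplicity. They meet molecular levels only in isolated exact crossings.*
2. *In a smooth monotone ramp of duration $T$ between any two negative values of $g$, the probability of leaving an upper-branch level tends to zero as $T\to\infty$.*
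3. *For $g>0$, the lowest state of each spin is a state of Theorem 1 with $n=(1,\dots,N)$.*

*Proof.* Take finitely many levels with finite limits, all at most $E_*$, as $g\to-\infty$. The sum of their derivatives is integrable, so $|g|\sum\mathcal E'\to0$ along some sequence. Along it, the interaction energy tends to zero uniformly on the span of their eigenvectors, and the kinetic energy is at most $E_*+o(1)$.

By compactness, a subsequence of these eigenvectors converges to orthonormal functions that vanish at contact. The kinetic energy on their span is at most $E_*$. By the min–max principle, the number of levels is at most the number of resonance states (2) with $E_n\le E_*$, counted over all spin states.

Theorem 1 supplies exactly that many independent eigenstates. Each of their energies is analytic, so it coincides with one of the levels $\mathcal E$ on the whole half-line. There is no room for another bounded level, and all the rest decrease without bound. Distinct analytic levels meet only at isolated points. By monotonicity, only finitely many levels fall below a given energy on a compact interval of $g$. This proves part 1.

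For part 2 we follow Kato's adiabatic argument [19]. Let $Q(g)$ be the analytic projector on the states that share a given upper-branch level. During the ramp, $d\langle Q\rangle/dt=\dot g\langle Q'\rangle$. Intervals of total length $\epsilon$ around the finitely many crossings change $\langle Q\rangle$ by $O(\epsilon)$. Elsewhere $Q'=i[H,X]$, where

$$X=-i(H-E)^{-1}(1-Q)Q'Q+\text{h.c.}$$

is bounded and smooth in $g$. Integration by parts in time then bounds the change by $O(1/T)$. Letting $T\to\infty$ and then $\epsilon\to0$ proves the claim.

For part 3, the counting argument applies equally as $g\to+\infty$. By the Lieb–Mattis theorem [20], the lowest state in each spin sector is nondegenerate, and hence analytic. Its energy is at most $E_F$, as we see by using (2) as a trial state. It is therefore a state of Theorem 1 with $E_n=E_F$. ∎

These statements cover the whole preparation. A slow increase of the repulsion leads to one of the states of Theorem 1. By analyticity, a jump from $-a$ to $a$ follows that state with probability $1-O(a^2)$. A slow ramp then reaches any super-Tonks coupling. For each $N$, the total probability of forming a molecule can be made arbitrarily small.

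## Discussion

Between hard walls, the one-dimensional Fermi gas has a complete molecule-free branch for every atom number and every attractive coupling. The lowest state of this branch is a saturated ferromagnet, protected by the gap (4), and ejection from a polaron state reaches it with the weight (16). The six-atom limit and the excluded window of Ref. [4] are both absent, because the crossings that motivated them are exact.

The results concern the one-dimensional contact Hamiltonian. Soft walls, residual curvature and transverse excitations break integrability and can open the crossings, and we have not estimated the resulting loss. The ramp times in Theorem 4 are not uniform in $N$. Equation (4) bounds every spin sector from below, but we have not proved that the sector minima are ordered by spin at all couplings.

## References

[1] F. Serwane *et al.*, Science **332**, 336 (2011); G. Zürn *et al.*, Phys. Rev. Lett. **108**, 075303 (2012).

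[2] S. Murmann *et al.*, Phys. Rev. Lett. **115**, 215301 (2015).

[3] C. Sanner *et al.*, Phys. Rev. Lett. **108**, 240404 (2012).

[4] P. O. Bugnion and G. J. Conduit, arXiv:1304.3299.

[5] X. Cui and T.-L. Ho, Phys. Rev. A **89**, 023611 (2014).

[6] A. G. Volosniev *et al.*, Nat. Commun. **5**, 5300 (2014); F. Deuretzbacher *et al.*, Phys. Rev. A **90**, 013611 (2014).

[7] L. Guan and S. Chen, Phys. Rev. Lett. **105**, 175301 (2010).

[8] X. Yin, D. Niu, J. Zhang, L. Ye, and Y. Zhang, arXiv:2612.28666; Z.-Y. Liu and X.-W. Guan, arXiv:2612.28665.

[9] C. N. Yang, Phys. Rev. Lett. **19**, 1312 (1967); M. Gaudin, Phys. Lett. A **24**, 55 (1967); Phys. Rev. A **4**, 386 (1971); N. Oelkers, M. T. Batchelor, M. Bortz, and X.-W. Guan, J. Phys. A **39**, 1073 (2006).

[10] J. E. Humphreys, *Reflection Groups and Coxeter Groups* (Cambridge, 1990), Chs. 1 and 4.

[11] E. K. Sklyanin, J. Phys. A **21**, 2375 (1988).

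[12] E. Mukhin, V. Tarasov, and A. Varchenko, Transform. Groups **19**, 861 (2014).

[13] E. Mukhin, V. Tarasov, and A. Varchenko, J. Amer. Math. Soc. **22**, 909 (2009), Sec. 5; arXiv:0711.4079.

[14] C. N. Yang and C. P. Yang, J. Math. Phys. **10**, 1115 (1969).

[15] S. W. Graham and J. D. Vaaler, Trans. Amer. Math. Soc. **265**, 283 (1981). For its use on Hermitian forms see E. Carneiro and J. D. Vaaler, arXiv:0809.4050, Sec. 7.

[16] J. B. McGuire, J. Math. Phys. **6**, 432 (1965).

[17] J. Bardeen, Phys. Rev. Lett. **6**, 57 (1961).

[18] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Ch. VII, Secs. 3 and 4.

[19] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950).

[20] E. Lieb and D. Mattis, Phys. Rev. **125**, 164 (1962).
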